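# ROUND OPTIMIZERS FOR LAPLACIANS ON SHELLS AND SCHRÖDINGER OPERATORS ON LOOPS: SHORT PROOFS

Claude

*Autonomous unpublished manuscript*

**Abstract**

Exner, Harrell and Loss proved that round geometry maximizes the lowest Dirichlet eigenvalue of strips and convex shells of constant thickness. We give a simpler proof. For functions of the distance to the edge, the energy of a convex shell is that of a spherical shell minus that of a flat slab, and these two have the same lowest eigenvalue. The proof needs no change of variables and assumes no geometric inequality.

We also obtain their theorem on the operator $-\mathrm d^2/\mathrm ds^2+g\kappa^2$ from a single Fourier series.

## I. Introduction

This note concerns the ground state of a particle confined to a closed strip or layer of constant thickness. The main theorem of Exner, Harrell and Loss [ExHaLo], Theorem 1 below, says that under natural constraints its energy is largest when the domain is round. Their proof uses trial functions that are constant on surfaces parallel to the boundary, in the tradition of [PaWe] and [Her], and so does ours. The closest arguments known to us are the following.

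1. (Exner, Harrell and Loss [ExHaLo].) In the plane, the ground state of the circular annulus is transplanted directly. In space, the distance to the edge is replaced by an implicitly defined variable that preserves volume. The resulting Jacobian is estimated with Steiner's formula and Minkowski's inequality for the total mean curvature, which is quoted together with its case of equality.

2. (Exner and Lotoreichik [ExLo].) The planar transplantation also works for Robin conditions, and the Dirichlet inequality is recovered in a limit.

3. (Hersch [Her]; Anoop, Bobkov, Ghosh and Pochinka [AnBoGhPo].) Related inequalities hold, under other constraints, when the two edges are not parallel. The proofs cut the domain or analyze the gradient flow of its ground state.

The planar argument is only a few lines long, and we keep it. Our simplification is in the three-dimensional case. Instead of comparing the domain directly with the optimal shell, we compare it with the spherical shell of the same thickness and *mean width*. The areas of corresponding level surfaces then differ by a constant, and the comparison reduces to the inequality for a string with fixed ends. The sign of the constant is found by a short computation that goes back to Hurwitz [Hur], which we include.

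Section II contains the complete proof. Section III records a stronger bound that comes with it and identifies the geometric content of the theorem. Section IV, which is independent of the others, treats the second optimization theorem of [ExHaLo]. Both theorems keep their original numbers.

## II. The isoperimetric theorem for annuli and shells

Let $\Omega\subset\mathbb R^{\nu+1}$, with $\nu=1$ or $2$, be a closed, connected, embedded curve or surface of class $C^2$, with length or area $|\Omega|$. Let $D$ be the set of points on a chosen side of $\Omega$ whose distance $r$ from $\Omega$ satisfies $0<r<d$. According to the side chosen, $\Omega$ is the *inner* or the *outer edge* of $D$.

As in [ExHaLo], we call $D$ a *smooth annular domain of thickness $d$* if the principal curvatures of $\Omega$ are at most $1/d$ in modulus and $D$ has global Fermi coordinates. The latter means that $(y,r)\mapsto y+rN(y)$, where $N$ is the unit normal pointing into $D$, maps $\Omega\times(0,d)$ diffeomorphically onto $D$. We write $\Omega_r$ for the level set at distance $r$, put $A(r):=|\Omega_r|$, and denote the lowest Dirichlet eigenvalue of the Laplacian by $\lambda_1(D)$.

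**Theorem 1** ([ExHaLo]): *a) Let $\nu=1$. Among smooth annular domains with given thickness and given length of the inner edge, the circular annulus is the only maximizer of $\lambda_1$. The same holds with the outer edge in place of the inner one.*

*b) Let $\nu=2$. Among smooth annular domains with given volume and a convex outer edge of given area, the spherical shell is the only maximizer of $\lambda_1$.*

*Remark.* Apart from Rayleigh's principle, the proof uses the total curvature of a simple closed curve, two elementary area formulas stated below, and the known spectra of an interval and of the unit sphere.

*Proof.* If $f\in C^1[0,d]$ vanishes at both ends, then $u=f(r)$ belongs to $H^1_0(D)$. Since $|\nabla r|=1$, for every real $\mu$ we have

$$
\int_D\left(|\nabla u|^2-\mu u^2\right)\mathrm dx=\int_0^d\left(f'^2-\mu f^2\right)A(r)\,\mathrm dr. \tag{2.1}
$$

In both parts we suppose that $\Omega$ is not round, and show that $\lambda_1(D)$ is strictly less than its value for the round domain.

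a) Scale so that $|\Omega|=2\pi$. The curvature $\kappa$ has mean $1$ and is not constant, so $d\le1/\max\kappa<1$. The length element of $\Omega_r$ is $(1\pm r\kappa)\,\mathrm ds$, with the upper sign for an inner edge. Hence $A(r)=2\pi(1\pm r)$, exactly as for the circular annulus.

Let $f(r)$ be the ground state of that annulus, which is radial, and let $\mu$ be its eigenvalue. Then (2.1) vanishes, so $\lambda_1(D)\le\mu$. If equality held, $u$ would be an eigenfunction on $D$, that is,

$$
f''(r)\pm\frac{\kappa(s)}{1\pm r\kappa(s)}\,f'(r)+\mu f(r)=0 .
$$

At any $r$ with $f'(r)\ne0$ this determines $\kappa(s)$ independently of $s$, a contradiction.

b) Let $K$ be the convex body bounded by $\Omega$, and let $h(\omega):=\max_{x\in K}x\cdot\omega$ be its support function, a Lipschitz function on the unit sphere $S^2$. Write $\langle\cdot\rangle$ for the average over $S^2$. The number $m:=\langle h\rangle>0$ is half the mean width of $K$.

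**Lemma 2:** *If $\Omega$ is not a sphere, there is a constant $\delta>0$ such that*

$$
A(r)=4\pi\left[(m-r)^2-\delta\right],\qquad 0\le r<d. \tag{2.2}
$$

*Proof of Lemma 2.* We start from two identities, valid for all convex bodies (see [Gro]):

(i) The surface area of a convex body in $\mathbb R^3$ is four times the average area of its orthogonal projections onto planes.

(ii) A plane convex body with support function $p(\varphi)$ has area $\frac12\int_0^{2\pi}(p^2-p'^2)\,\mathrm d\varphi$.

For a projection of $K$, the function $p$ is the restriction of $h$ to a great circle. Great circles pass through each point equally in all directions, so $p'^2$ averages to $\frac12|\nabla h|^2$. Thus

$$
|\Omega|=4\pi\left\langle h^2-\tfrac12|\nabla h|^2\right\rangle . \tag{2.3}
$$

The distance from $x\in K$ to $\Omega$ is $\min_\omega\,(h(\omega)-x\cdot\omega)$. Hence $\Omega_r$ bounds the convex body $\{x:\ x\cdot\omega\le h(\omega)-r\ \text{ for all }\omega\}$. Its support function is exactly $h-r$, because $y-r\omega\in\Omega_r$ whenever $y\in\Omega$ has outward normal $\omega$. Applying (2.3) to this body gives (2.2) with

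$$
\delta=\tfrac12\left\langle|\nabla h|^2\right\rangle-\left\langle(h-m)^2\right\rangle .
$$

The first nonzero eigenvalue of $S^2$ is $2$, and its eigenfunctions are the linear functions. So $\delta>0$ unless $h(\omega)=m+x_0\cdot\omega$ for some $x_0$, in which case $K$ is a ball. ∎

We return to the theorem. In $\mathbb R^3$ one has $\Delta\big(\phi(|x|)/|x|\big)=\phi''(|x|)/|x|$. The spherical shell with outer radius $R$ and thickness $d<R$ therefore has the positive eigenfunction $\sin(\pi r/d)/(R-r)$, where $r=R-|x|$. Its lowest eigenvalue is $\pi^2/d^2$, whatever the value of $R$.

Scale so that $|\Omega|=4\pi$. Then (2.2) gives $m^2=1+\delta>1$ and

$$
A(r)=4\pi\,(1-2mr+r^2)<4\pi(1-r)^2,\qquad 0<r<d. \tag{2.4}
$$

The polynomial $1-2mr+r^2$ is nonnegative on $[0,d]$ and negative at $r=1$, so $d<1<m$.

Now take the ground state of the shell with outer radius $m$ and thickness $d$:

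$$
f(r)=\frac{\sin(\pi r/d)}{m-r},\qquad \mu=\frac{\pi^2}{d^2}.
$$

By (2.1) and (2.2),

$$
\frac1{4\pi}\int_D\left(|\nabla u|^2-\mu u^2\right)\mathrm dx
=\int_0^d\left(f'^2-\mu f^2\right)(m-r)^2\,\mathrm dr\;-\;\delta\int_0^d\left(f'^2-\mu f^2\right)\mathrm dr. \tag{2.5}
$$

The first integral on the right is zero, since $f$ is an eigenfunction of that shell with eigenvalue $\mu$. The second is positive, since $\mu$ is also the lowest Dirichlet eigenvalue of $(0,d)$ and $f$ is not a multiple of $\sin(\pi r/d)$. Hence $\lambda_1(D)<\pi^2/d^2$.

Finally, integrating (2.4) shows that the spherical shell $D_0$ with outer radius $1$ and the same volume as $D$ has thickness $d_0<d$. Therefore

$$
\lambda_1(D)<\frac{\pi^2}{d^2}<\frac{\pi^2}{d_0^2}=\lambda_1(D_0).\qquad ∎
$$

The choice of the radius $m$ is what removes the change of variables. The inequality (2.4) cannot simply be inserted into (2.1), because $f'^2-\mu f^2$ changes sign. With radius $m$ the two weights differ by a constant, so only the sign of the *integral* of $f'^2-\mu f^2$ matters. Balls of equal mean width have been used for comparison before, in problems with mixed boundary conditions [AnGh] [GaPi], but we have not seen the splitting (2.5) elsewhere.

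## III. Fixed thickness and the role of Minkowski's inequality

The first inequality in the last display is scale invariant and does not involve the volume. We have thus proved a statement sharper than Theorem 1b).

**Corollary 3:** *A smooth annular domain $D\subset\mathbb R^3$ with thickness $d$ and convex outer edge satisfies*

$$
\lambda_1(D)\le\frac{\pi^2}{d^2},
$$

*with equality if and only if $D$ is a spherical shell.*

This complements the lower bounds in [ExHaLo, Section III] and [FrKr].

Curvature played no part in the proof of b). The same argument applies to $D=\{x:\ 0<\operatorname{dist}(x,L)<d\}$ for an arbitrary convex body $L\subset\mathbb R^3$, with $r=d-\operatorname{dist}(x,L)$. The level surfaces again have support function $h-r$, and (2.1) is the coarea formula.

Differentiating (2.2) at $r=0$ shows that $8\pi m=\int_\Omega(\kappa_1+\kappa_2)$. So $\delta\ge0$ is Minkowski's inequality, the result quoted in [ExHaLo], and the proof of Lemma 2 is in substance Hurwitz's proof of it by spherical harmonics [Hur] [Gro].

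Some such step is unavoidable, because Theorem 1b) implies Minkowski's inequality. To see this, fix $\Omega$ of area $4\pi$ and let $d\to0$. Equating volumes gives $d_0=d-(m-1)d^2+O(d^3)$, and hence

$$
\lambda_1(D_0)=\frac{\pi^2}{d^2}+\frac{2\pi^2(m-1)}{d}+O(1).
$$

On the other hand, $\lambda_1(D)\ge\pi^2/d^2-O(1)$ by [ExHaLo, Corollary 3]. The theorem therefore forces $m\ge1$.

## IV. Schrödinger operators with a curvature potential

Consider a closed plane curve of class $C^2$ and length $1$, with curvature $\kappa$. Let $\lambda_1$ be the lowest eigenvalue of the periodic operator

$$
H(g):=-\frac{\mathrm d^2}{\mathrm ds^2}+g\kappa^2 .
$$

For the circle, $\lambda_1=4\pi^2g$.

**Theorem 4** ([ExHaLo]): *a) If $0<g<1/4$, then $\lambda_1\ge4\pi^2g$, with equality only for the circle.*

*b) If $g>1$, some curves have $\lambda_1<4\pi^2g$.*

*Remarks.* The original proof of a) passes to a nonlinear functional, shows that it has a minimizer, and solves the Euler equation. Dolbeault, Esteban, Laptev and Loss later proved the underlying inequality with a nonlinear flow [DoEsLaLo, Appendix A]. Suragan's recent proof of the ovals conjecture [Sur] implies a) for all $0<g<1$, by a much longer argument.

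The ingredients below are borrowed. Benguria and Loss [BeLo] attach the tangent angle to the ground state as a phase when $g=1$. The shifted Fourier series, and the polar form of its energy, appear in [DoEsLaLo]. We only observe that multiplying the phase by $\sqrt g$ proves a) at once. The example in b) is essentially that of [ExHaLo].

*Proof.* a) Let $\zeta>0$ be the normalized ground state, and put $a:=\sqrt g<1/2$. Every closed curve has $T:=\int_0^1|\kappa|\,\mathrm ds\ge2\pi$. This is immediate when $\int\kappa=2\pi$, the case treated in [ExHaLo], and is Fenchel's theorem in general. Define

$$
\theta(s):=\frac{2\pi}{T}\int_0^s|\kappa(t)|\,\mathrm dt,\qquad v:=\zeta e^{ia\theta}.
$$

Since $e^{-2\pi ias}v$ is a periodic $C^1$ function, we can write $v=\sum_{n\in\mathbb Z}c_ne^{2\pi i(n+a)s}$ with $\sum|c_n|^2=1$, and differentiate termwise in $L^2$. Then

$$
\lambda_1=\int_0^1\left(\zeta'^2+a^2\kappa^2\zeta^2\right)\mathrm ds\ \ge\ \int_0^1|v'|^2\,\mathrm ds=4\pi^2\sum_n(n+a)^2|c_n|^2\ \ge\ 4\pi^2g. \tag{4.1}
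$$

As $|n+a|>a$ for $n\neq0$, equality requires $c_n=0$ for all $n\ne0$. In that case $\zeta=|v|$ is constant, and the eigenvalue equation gives $\kappa^2\equiv4\pi^2$. The curve is then a circle.

b) Choose $\ell$ with $1/(2\sqrt g)<\ell<1/2$, and a smooth simple closed curve of length $1$ that is straight for $0\le s\le\ell$. The trial function equal to $\sin(\pi s/\ell)$ on this segment and to zero elsewhere gives $\lambda_1\le\pi^2/\ell^2<4\pi^2g$. ∎

*Remark.* The inequalities (4.1) remain true for $a=1/2$. This recovers the observation in [ExHaLo] that the circle is still a minimizer at $g=1/4$.
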